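# A functional equation for the product of the zeros of the Goss zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract**

We attach to the Goss zeta function of $\mathbb F_q[T]$ a continuous function $Z(s)$ on $\mathbb Z_p$, the regularized product of its zeros at the exponent $s$. We prove that $Z(s)=\varpi^{s-1}\Gamma(1-s)Z(1-s)$, where $\Gamma$ is the Carlitz–Goss gamma function and $\varpi$ is the $1$-unit part of the Carlitz period. We prove the corresponding equation for all Dirichlet $L$-functions and for the zeta functions of totally real extensions. The conductor, the Gauss–Thakur sum and the discriminant enter as they do over number fields.

The zeta function introduced by Goss in [Gos1] has an Euler product, an analytic continuation and trivial zeros. It also satisfies a Riemann Hypothesis. This was proved for $\mathbb F_p[T]$ by Wan [Wan] and again by Diaz-Vargas [D-V], and for $\mathbb F_q[T]$ by Sheats [She]. Curves of higher genus are treated by Böckle [Böc] and by Kramer-Miller and Upton [KMU]. What has been missing is a functional equation relating $s$ to $1-s$, a gap stressed in both [Gos3] and [KMU]. The theory has a gamma function and an analog of $2\pi i$, but no identity like Riemann's that joins them to the zeta function. Pellarin's identities [Pel1], [AP] and their extensions to curves [Pel2] play part of this role, but they vary an auxiliary variable at a fixed exponent.

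We prove an equation of Riemann's shape, valid for every $q$ and every $s\in\mathbb Z_p$. The function that satisfies it is the regularized product of the zeros at the exponent $s$. We do not obtain an equation for the two-variable function $\zeta(x,s)$ itself.

The starting point is Sheats' theorem, which gives the leading term of the power sums of Carlitz [Car]. We divide the top coefficient of a special polynomial by that term and show that the quotient interpolates $p$-adically. The substitution $s\mapsto 1-s$ replaces each $p$-adic digit $m$ of $-s$ by $p-1-m$. The Fourier transform of the group scheme $\alpha_p$ does the same to the exponent of a monomial. Poisson summation for this transform takes the place of the theta inversion formula in Hecke's proof.

The closest earlier result that we know is Pink's product formula for the top coefficient, reproved and generalized by Thakur [Tha]. Our Poisson formula is an explicit relative of Raynaud's self-duality of the sheaf of exact differentials [Ray] and of the compatibility of Hasse invariants with duality [Far].

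Section 1 states the results. Section 2 deduces the functional equation from a reciprocity law for power sums, which is proved in Sections 3 through 5. Sections 6 and 7 connect the new function with the Riemann Hypothesis.

## 1. Main Results

Let $q=p^e$, $A=\mathbb F_q[T]$, $K=\mathbb F_q(T)$, $\pi=1/T$ and $K_\infty=\mathbb F_q((\pi))$. Let $\Omega$ be the completed algebraic closure of $K_\infty$, with valuation $v(\pi)=1$. For $x\in\Omega^*$ let $\langle x\rangle$ be the unique $1$-unit such that some positive power of $x/\langle x\rangle$ is a power of $T$. Put
$$\theta_j:=T^{q^j},\qquad D_j:=\prod_{i<j}(\theta_j-\theta_i),\qquad \varpi:=\prod_{j\ge1}(1-T/\theta_j)^{-1}.$$
Thus $\varpi=\langle\tilde\pi\rangle$, where $\tilde\pi$ is the Carlitz period. The Carlitz–Goss gamma function [Gos2, Ch. 9] is given by
$$\Gamma(1+y):=\prod_{j\ge0}\langle D_j\rangle^{\nu_j}\qquad\text{for } y=\sum\nu_jq^j\in\mathbb Z_p,\quad 0\le\nu_j<q.$$

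Let $\chi$ be a primitive $\Omega$-valued Dirichlet character of $A$, possibly trivial. Its conductor $\mathfrak f$ is monic and squarefree, with roots $\xi_1,\dots,\xi_d$. There are unique integers $0\le c_i\le q-1$ such that $\chi(a)=\prod a(\xi_i)^{c_i}$. The inverse character $\bar\chi$ has exponents $q-1-c_i$. Set
$$\tau(\chi):=\prod_{i=1}^d\prod_{j\ge0}(1-\xi_i/\theta_j)^{c_i-(q-1)}.$$
By [AP] this is the $1$-unit part of a Gauss–Thakur sum. We use only the product.

Let $F/K$ be a separable extension of degree $n$ which is *totally real*, meaning that $\infty$ splits completely. We assume that its monic discriminant $\mathfrak d$ is prime to $\mathfrak f$. Let $g$ be the genus of $F$ and put $\delta:=g-1+n=\frac12\deg\mathfrak d$. The main case is $F=K$, where $n=1$, $\mathfrak d=1$ and $\delta=0$.

For a nonzero ideal $\mathfrak a$ of the integral closure of $A$ in $F$, let $\mathcal N\mathfrak a$ be the monic generator of its norm. The Goss $L$-function is
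$$L(\chi;x,s):=\sum_{k\ge0}x^{-k}\sum_{\deg\mathcal N\mathfrak a=k}\chi(\mathcal N\mathfrak a)\langle\mathcal N\mathfrak a\rangle^{-s},\qquad (x,s)\in\Omega^*\times\mathbb Z_p .$$
For $F=K$ and trivial $\chi$ it is the Goss zeta function $\zeta(x,s)$. At $s=-N$, with $N$ a nonnegative integer, the coefficient of $x^{-k}$ is $\pi^{kN}S_k(N)$, where
$$S_k(N):=\sum_{\deg\mathcal N\mathfrak a=k}\chi(\mathcal N\mathfrak a)(\mathcal N\mathfrak a)^N .$$

Following [She], write $y\in\mathbb Z_p$ as the sum of a nondecreasing sequence $\sigma(y)$ of powers of $p$, each occurring at most $p-1$ times. The *class* of $p^j$ is the residue $h\in\{0,\dots,e-1\}$ of $j$ modulo $e$. Let $\ell_h(N)$ be the number of terms of $\sigma(N)$ in class $h$, and put $\mu_h:=\sum_i\ell_h(c_i)$. We call $N$ *balanced of height* $k\ge1$ if
$$\mu_h+\ell_h(N)=k(p-1)\quad\text{for every }h.$$

For such an $N$ and $0\le i\le k$, take the $\max\{0,i(p-1)-\mu_h\}$ smallest terms of $\sigma(N)$ in each class $h$, and let $N_i$ be their total. Put $X_i:=N_i-N_{i-1}$ and
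$$M(N):=(-1)^k\binom{N}{X_1,\dots,X_k}T^{X_2+2X_3+\dots+(k-1)X_k}.$$
This is nonzero by Lucas' theorem. For $F=K$ and trivial $\chi$ it is the greedy term of $S_k(N)$, which is the leading term by [She].

Lemma 3.2 shows that $S_j(N)=0$ for $j>nk+\delta$. We define
$$Z(\chi,-N):=\frac{S_{nk+\delta}(N)}{T^{\delta N}M(N)^n}.\tag{1.1}$$
When it is nonzero, this is the product of the zeros of $L(\chi;x,-N)$ divided by a monomial in $T$.

**Theorem 1.1.** *(a) The function (1.1) extends uniquely to a continuous function $Z(\chi,\cdot):\mathbb Z_p\to\mathbb F_q(\xi_1,\dots,\xi_d)[[\pi]]$.*

*(b) There is a constant $\varepsilon\in\overline{\mathbb F}_q^{\,*}$, equal to $1$ when $\chi$ is trivial, such that for every $s\in\mathbb Z_p$*
$$Z(\chi,s)=\varepsilon\,\langle\mathfrak d\rangle^{\frac12-s}\Big(\tau(\chi)\,\langle\mathfrak f\rangle^{-s}\,\varpi^{s-1}\,\Gamma(1-s)\Big)^n\,Z(\bar\chi,1-s).$$

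For the Goss zeta function we write $Z(s)$. The equation then reads
$$Z(s)=\varpi^{s-1}\Gamma(1-s)Z(1-s),$$
to be compared with $\zeta(s)=2\sin(\pi s/2)(2\pi)^{s-1}\Gamma(1-s)\zeta(1-s)$ for the Riemann zeta function. Section 4 shows that $Z(s)$ is always a $1$-unit. More generally, for trivial $\chi$ the values of $Z$ are units whenever $F$ is ordinary. We make no claim of nonvanishing for other $F$.

Part (b) is the limit of the following exact reciprocity law.

**Theorem 1.2.** *Let $N=\sum_{j<J}\nu_jq^j$, with $0\le\nu_j<q$, be balanced of height $k$ for $\chi$. Put $N^*:=q^J-1-N$ and $k^*:=J+d-k$. Suppose that $k$ and $k^*$ exceed a certain bound depending only on $F$. Then $N^*$ is balanced of height $k^*$ for $\bar\chi$, and*
$$Z(\chi,-N)=\varepsilon\,\langle\mathfrak d\rangle^{N-(q^J-1)/2}\,U^n\,Z(\bar\chi,-N^*),$$
*where*
$$U:=\prod_{0\le i<j<J}(1-\theta_i/\theta_j)^{\nu_i+\nu_j-(q-1)}\prod_{i=1}^d\prod_{j<J}(1-\xi_i/\theta_j)^{c_i+\nu_j-(q-1)}.$$
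*The constant $\varepsilon\in\overline{\mathbb F}_q^{\,*}$ depends only on $F$ and $\chi$, and is $1$ for trivial $\chi$. For $F=K$ it suffices that $k,k^*\ge1$.*

**Example.** Take $q=3$, $F=K$, trivial $\chi$, $N=22$ and $N^*=4$. Then $S_1(4)=-1$ and $S_2(22)=(T^9-T)(T^9-T^3)$. Hence $Z(-4)=1$ and $Z(-22)=(1-\pi^8)(1-\pi^6)=U$.

The next theorem recovers $Z(\chi,s)$ from the zeros at the single exponent $s$. An *initial segment* of $y$ is the sum of the first several terms of $\sigma(y)$.

**Theorem 1.3.** *Let $F=K$. Suppose that $q=p$, or that $-s$ has balanced initial segments of every large height. If $Z(\chi,s)\ne0$, then all but finitely many zeros $x$ of $L(\chi;x,s)$ are simple, have distinct absolute values, and lie in $K_\infty(\xi_1,\dots,\xi_d)$. Moreover*
$$\langle Z(\chi,s)\rangle=\prod_x\langle x\rangle,$$
*where the product runs over all the zeros, counted with multiplicity.*

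So for $q=p$ and every $s$, the number $Z(s)$ is just the product of the $1$-unit parts of the zeros of $\zeta(x,s)$. For $q\ne p$ we prove this description only at the exponents in Theorem 1.3 and at the points $-N$ of (1.1).

The function $Z(\chi,s)$ can vanish. If $q=3$ and $\chi$ is the quadratic character of conductor $T^3-T$, then $S_1(0)=0$. The end of Section 6 then gives $Z(\chi,0)=0$, and Theorem 1.1 gives $Z(\chi,1)=0$. Such zeros occur only at very special exponents.

**Theorem 1.4.** *Let $F=K$. Suppose that $p=2$, or that every class modulo $e$ contains infinitely many $j$ for which the $j$-th $p$-adic digit of $-s$ is neither $0$ nor $p-1$. Then $Z(\chi,s)\ne0$ for every $\chi$. In particular $Z(\chi,\frac12)\ne0$ when $p$ is odd.*

For $q=p$, Theorems 1.3 and 1.4 give the Generalized Riemann Hypothesis of [Gos3] at $\infty$ for all Dirichlet characters at these exponents.

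## 2. Proof of Theorem 1.1

In this section we assume Theorem 1.2, Lemma 3.2 and Proposition 4.1.

**Proof.** (of Theorem 1.1) Let $y\in\mathbb Z_p$ and $r\ge1$. Start from the least nonnegative residue of $y$ modulo $q^r$, and append suitable numbers of terms $p^j\ge q^r$ in each class. This gives a balanced $N\equiv y\pmod{q^r}$ of any large height. So the balanced integers are dense in $\mathbb Z_p$.

By Lemma 3.2 and Proposition 4.1, $Z(\chi,-N)$ is integral, and its residue modulo $\pi^{q^r-q^{r-1}}$ depends only on $N$ modulo $q^r$. This proves Part (a).

For Part (b) put $y=-s=\sum\nu_jq^j$. For each $r$ choose $N$ as above, and then choose $J\ge r$ so large that Theorem 1.2 applies. As $r\to\infty$ we have $-N\to s$ and $-N^*\to1-s$. The power of $\langle\mathfrak d\rangle$ tends to $\langle\mathfrak d\rangle^{1/2-s}$. The factors of $U$ with $j\ge r$ are congruent to $1$ modulo $\pi^{q^r-q^{r-1}}$. Hence $U$ tends to the same product taken over all $j\ge0$, with the digits of $y$.

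To evaluate this product we use
$$\prod_{i<j}(1-\theta_i/\theta_j)=\langle D_j\rangle,\qquad \prod_{j>i}(1-\theta_i/\theta_j)=\varpi^{-q^i},\qquad\prod_{i=1}^d(1-\xi_i/\theta_j)=\langle\mathfrak f\rangle^{q^j}.$$
Since $\sum_i(q-1-\nu_i)q^i=s-1$, the first product in $U$ tends to $\Gamma(1-s)\varpi^{s-1}$. The second tends to $\langle\mathfrak f\rangle^{-s}\tau(\chi)$. ∎

## 3. Notation and definitions

For a polynomial $Q(x_1,\dots,x_k)$ over a field of characteristic $p$, let $\operatorname{top}(Q)$ be the coefficient of $(x_1\cdots x_k)^{p-1}$. Part (a) of the next lemma is a form of an identity of Glynn [Gly].

**Lemma 3.1.** *(a) An invertible linear substitution multiplies $\operatorname{top}(Q)$ by the $(p-1)$-st power of its determinant.*

*(b) Take a nonempty finite multiset of powers of $p$ whose sum is divisible by $q-1$. Its size is a multiple of $p-1$ and is at least $e(p-1)$. If the size is $e(p-1)$, there are $p-1$ terms in each class.*

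*(c) If $Q_0,\dots,Q_{e-1}$ have degree at most $k(p-1)$, then*
$$\sum_{x\in\mathbb F_q^k}\prod_hQ_h(x)^{p^h}=(-1)^k\prod_h\operatorname{top}(Q_h)^{p^h}.$$

**Proof.** The ideal $(x_1^p,\dots,x_k^p)$ is stable under $GL_k$, and the part of degree $k(p-1)$ of the quotient is a line. The group acts on this line by a character, which is $\det^{p-1}$ on diagonal matrices. This gives Part (a).

For Part (b), repeatedly replace $p$ terms of one class by one term of the next class. Each step preserves the sum modulo $q-1$ and lowers the size by $p-1$. The process ends with a nonempty multiset having at most $p-1$ terms in each class. Divisibility by $q-1$ then forces exactly $p-1$ in each class.

For Part (c), recall that $\sum_{x\in\mathbb F_q}x^i$ is $-1$ if $i$ is a positive multiple of $q-1$, and is $0$ otherwise. Choose one monomial from each $Q_h$. By Part (b) and the degree bound, the choice contributes only if every variable has exponent $p-1$ in every chosen monomial. ∎

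We next attach a lattice to each divisor $E$ of $F$ of degree $g-1$. Let $\infty_1,\dots,\infty_n$ be the infinite places, with embeddings $\iota_w:F\to K_\infty$. Write $E=\operatorname{div}\mathfrak a+\sum\alpha_w\infty_w$, where $\mathfrak a$ is a fractional ideal. Let $\Lambda=\Lambda^E\subset K_\infty^n$ consist of the vectors
$$\lambda=\big(\langle\mathcal N\mathfrak a\rangle\pi^{\alpha_1+1}\iota_1(a),\ \pi^{\alpha_2+1}\iota_2(a),\dots,\pi^{\alpha_n+1}\iota_n(a)\big),\qquad a\in\mathfrak a^{-1}.$$
The *level* of $\lambda$ is $1+\max_w\deg\lambda_w$, where $\deg=-v$. Let $\Lambda_k$ be the space of vectors of level at most $k$. It corresponds to the Riemann–Roch space of $E+k\sum\infty_w$. Put
$$P=P_E:=\mathcal N\mathfrak a\cdot N_{F/K}(a),\qquad\text{so that}\quad\lambda_1\cdots\lambda_n=T^{-\delta}P.\tag{3.1}$$
In coordinates on the $\mathbb F_q$-space $\Lambda_k$, this is a form of degree $n$ with coefficients in $A$. We write $P(t)$ and $\lambda_w(t)$ for the results of substituting $t$ for $T$ in the coefficients.

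Choose a reduced $A$-basis of $\Lambda$. This means that its vectors $B_1,\dots,B_n$ are the rows of a matrix $B=\operatorname{diag}(T^{\gamma_1},\dots,T^{\gamma_n})B'$ with $B'\in GL_n(\mathbb F_q[[\pi]])$. By the definition of the discriminant, $(\det B)^2\in\mathbb F_q^*\langle\mathfrak d\rangle$. After scaling one row by a constant we may assume that
$$\det B=\langle\mathfrak d\rangle^{1/2}.\tag{3.2}$$
For $p=2$ this shows that $\mathfrak d$ is a square in $K_\infty$, and hence in $A$. So $\mathfrak d^{(p-1)/2}$ is a polynomial for every $p$.

By (3.2) we have $\sum\gamma_i=0$. The vectors $T^aB_i$ with $0\le a<k-\gamma_i$ form a basis of $\Lambda_k$. Therefore
$$\dim\Lambda_k\ge nk,\quad\text{with equality if and only if }k\ge\max\gamma_i.\tag{3.3}$$
We write $\operatorname{top}_k$ for the top coefficient with respect to this basis.

Now let $b=(b_1,\dots,b_d)$ and $m=(m_0,m_1,\dots)$ have entries in $\{0,\dots,p-1\}$, with $|b|+|m|=k(p-1)$. Here $|\cdot|$ denotes the sum of the entries. Form a list consisting of $|b|$ blanks, then $m_0$ copies of $0$, then $m_1$ copies of $1$, and so on. Cut it into $k$ blocks of length $p-1$. An entry in the $i$-th block has *standard level* $i$.

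The copies of $j$ meet at most two blocks. Let $m_j'$ be the number of copies in the first of these, and let $L_j$ be the sum of the standard levels of all copies of $j$. Define
$$M_b(m):=\prod_j\binom{m_j}{m_j'}\theta_j^{L_j-m_j},$$
$$\Phi_E(b,m):=M_b(m)^{-n}\operatorname{top}_k\Big(\prod_iP(\xi_i)^{b_i}\prod_j\big(\theta_j^{-\delta}P(\theta_j)\big)^{m_j}\Big).$$
In this definition, and in Proposition 4.1, the $\xi_i$ may be any elements of any field of constants $\kappa\supseteq\mathbb F_q$. In particular they may be indeterminates.

**Lemma 3.2.** *Let $N$ be balanced of height $k$. Write the $p$-adic expansions as $c_i=\sum_hb_i^{(h)}p^h$ and $N=\sum_{j,h}m_j^{(h)}p^hq^j$. Then $S_j(N)=0$ for $j>nk+\delta$, and*
$$Z(\chi,-N)=(-1)^{n-1}\sum_E\prod_{h=0}^{e-1}\Phi_E\big(b^{(h)},m^{(h)}\big)^{p^h},$$
*where $E$ runs over any representatives of the divisor classes of degree $g-1$.*

**Proof.** Let $\tilde S_j$ be the sum of $\chi(\mathcal ND)(\mathcal ND)^N$ over all effective divisors $D$ of degree $j$, where $\mathcal ND$ is the norm of the finite part of $D$. Then
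$$\sum_jS_j(N)u^j=(1-u)^n\sum_j\tilde S_ju^j.\tag{3.4}$$
For $P\in A$ we have
$$\chi(P)P^N=\prod_h\Big(\prod_iP(\xi_i)^{b_i^{(h)}}\prod_jP(\theta_j)^{m_j^{(h)}}\Big)^{p^h}.$$
Since $N$ is balanced, this is unchanged when $P$ is multiplied by an element of $\mathbb F_q^*$, and it vanishes at $P=0$. So the contribution of one divisor class to $\tilde S_j$ is $(q-1)^{-1}=-1$ times the sum of this expression over a Riemann–Roch space.

Each of the $e$ factors in parentheses has degree $nk(p-1)$ on that space. If $j>nk+g-1$, the space has dimension greater than $nk$, and Lemma 3.1(c) gives $\tilde S_j=0$. The same lemma gives
$$\tilde S_{nk+g-1}=(-1)^{nk+1}\sum_E\prod_h\operatorname{top}_k\Big(\prod_iP(\xi_i)^{b_i^{(h)}}\prod_jP(\theta_j)^{m_j^{(h)}}\Big)^{p^h}.$$
By (3.4), $S_j(N)=0$ for $j>nk+\delta$, and $S_{nk+\delta}(N)=(-1)^n\tilde S_{nk+g-1}$. Finally, Lucas' theorem gives $M(N)=(-1)^k\prod_hM_{b^{(h)}}(m^{(h)})^{p^h}$. ∎

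## 4. Congruences for the top coefficient

**Proposition 4.1.** *Fix $E$ and $b$. Then $\Phi_E(b,m)\in\kappa[[\pi]]$. Put $\eta_0=1$ and $\eta_J=q^J-q^{J-1}$ for $J\ge1$. The residue of $\Phi_E(b,m)$ modulo $\pi^{\eta_J}$ depends only on $m_0,\dots,m_{J-1}$.*

**Proof.** Write
$$|b|+m_0+\dots+m_{J-1}=l(p-1)-r,\qquad 0\le r<p-1.$$
Then $l\le k$. Let $\bar P$ be the product of the coefficients of $T^{l-1}$ in $\lambda_1,\dots,\lambda_n$, viewed as a form on $\Lambda_l$. Let $M_{<J}$ be the product of the factors of $M_b(m)$ with $j<J$. We show that, modulo $\pi^{\eta_J}$, we have $\Phi_E\equiv0$ if $\dim\Lambda_l>nl$, and otherwise
$$\Phi_E(b,m)\equiv M_{<J}^{-n}\operatorname{top}_l\Big(\bar P^{\,r}\prod_iP(\xi_i)^{b_i}\prod_{j<J}\big(\theta_j^{-\delta}P(\theta_j)\big)^{m_j}\Big).\tag{4.1}$$

If $\dim\Lambda_k>nk$, then $\Phi_E=0$ for reasons of degree, and $\dim\Lambda_l>nl$ by (3.3). So we assume that $\dim\Lambda_k=nk$.

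By (3.1), $(\theta_j^{-\delta}P(\theta_j))^{m_j}$ is a product of $nm_j$ linear forms $\lambda_w(\theta_j)$. We call these the factors of *index* $j$. A contribution to $\operatorname{top}_k$ is obtained by choosing a monomial of $\prod P(\xi_i)^{b_i}$ and a basis vector for each linear factor, in such a way that every basis vector is used $p-1$ times in all. The monomial has a constant coefficient. A factor of index $j$ that chooses a vector of level $i$ contributes a series of degree at most $(i-1)q^j$ in $T$.

By (3.3), for each $i\le k$ at most $n(k-i)$ basis vectors have level greater than $i$. List the levels of the basis vectors in decreasing order, each $p-1$ times. This list is therefore bounded, term by term, by the decreasing list of standard levels, each taken $n$ times.

Let $\Delta_j$ be $n\sum_{j'\ge j}L_{j'}$ minus the sum of the levels chosen by the factors of index at least $j$. It follows that $\Delta_j\ge0$. If $\Delta_j=0$, then these factors choose exactly the standard levels of the entries $\ge j$, each $n$ times. By summation by parts, the contribution divided by $M_b(m)^n$ has valuation at least
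$$\sum_{j\ge0}\eta_j\Delta_j.$$
This proves integrality.

Modulo $\pi^{\eta_J}$ only the contributions with $\Delta_j=0$ for all $j\ge J$ survive. In these we may keep, for each factor of index $j\ge J$ that chooses level $i$, only the term of degree $(i-1)q^j$. If such a contribution exists, there are $n(k-l)$ basis vectors of level greater than $l$, and so $\dim\Lambda_l=nl$. We assume this from now on.

At each level greater than $l$ there are $n$ basis vectors, and the matrix of their leading coefficients is $B'$ modulo $\pi$. By (3.2) it has determinant $1$. By Lemma 3.1(a) we may change these basis vectors so that the matrix becomes the identity. Then a factor $\lambda_w(\theta_j)$ with $j\ge J$ can choose, at a level greater than $l$, only the $w$-th vector.

The levels greater than $l$ are entirely used up by factors of index at least $J$. Descending induction on $j\ge J$ now shows that, for each $w$ separately, the $m_j$ factors $\lambda_w(\theta_j)$ choose the standard levels of the copies of $j$. Indeed, this is clear if those copies lie in one block. If they lie in blocks $i$ and $i+1$, the factors must take the uses of the $w$-th vector of level $i+1$ left over by the larger indices, and there are $m_j-m_j'$ of these.

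For each $w$ this can be done in $\binom{m_j}{m_j'}$ ways. The resulting constants and powers of $\theta_j$ cancel the factors of $M_b(m)^n$ with $j\ge J$. For each $w$ there remain $r$ factors of index at least $J$ at level $l$, and together they contribute $\bar P^{\,r}$. This proves (4.1). ∎

Take $\chi$ trivial and $J=0$. Then $\Phi_E\equiv1$ or $0\pmod\pi$ according as $\Lambda_0$ is zero or not. So $(-1)^{n-1}Z(\chi,s)$ is congruent to the number of non-effective divisor classes of degree $g-1$. For $F=K$ this number is $1$.

In general, let $\sum a_iu^i$ be the numerator of the Weil zeta function of $F$. Modulo $p$, the class number is $a_0+\dots+a_g$, and the number of effective classes of degree $g-1$ is $a_0+\dots+a_{g-1}$. So the number of non-effective classes is $a_g$ modulo $p$. This is nonzero exactly when $F$ is ordinary.

## 5. Poisson summation and the proof of Theorem 1.2

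Let $C$ and $C^*$ be matrices of full rank over a field of characteristic $p$, of sizes $k\times R$ and $(R-k)\times R$, with $C\,C^{*\mathrm t}=0$. Choose $Y$ with $Y C^{*\mathrm t}=I$ and put
$$\vartheta(C,C^*):=\det\begin{bmatrix}C\\Y\end{bmatrix}.$$
This does not depend on $Y$. Replacing $(C,C^*)$ by $(CG,\,C^*G^{-\mathrm t})$ multiplies it by $\det G$. If the minor of $C^*$ on the last $R-k$ columns is nonzero, then $\vartheta$ is the minor of $C$ on the first $k$ columns divided by that minor.

Let $\ell_1,\dots,\ell_R$ and $\ell_1^*,\dots,\ell_R^*$ be the linear forms given by the columns of $C$ and $C^*$. For $0\le m\le p-1$ write $m^*:=p-1-m$. The next lemma is Poisson summation for a subgroup of $\alpha_p^R$ and its annihilator.

**Lemma 5.1.** *If $0\le m_j\le p-1$ and $\sum m_j=k(p-1)$, then*
$$\operatorname{top}\Big(\prod_j\ell_j^{\,m_j}\Big)=(-1)^k\,\vartheta^{p-1}\prod_jm_j!\cdot\operatorname{top}\Big(\prod_j(\ell_j^*)^{m_j^*}\Big).$$

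**Proof.** The statement is unaffected by a permutation of the columns. By Lemma 3.1(a) it is also unaffected by row operations on either matrix. So we may assume that $C=[\,I\mid X\,]$ and $C^*=[\,-X^{\mathrm t}\mid I\,]$. Then $\vartheta=1$. Let
$$\Sigma:=\sum_{(a_{ij})}\ \prod_{i\le k<j}\frac{X_{ij}^{a_{ij}}}{a_{ij}!},$$
where the sum is over the nonnegative integer matrices with row sums $m_i^*$ and column sums $m_j$. By the multinomial theorem, the two top coefficients are
$$\Sigma\prod_{j>k}m_j!\qquad\text{and}\qquad\Sigma\prod_{i\le k}(-1)^{m_i^*}m_i^*!\,.$$
Wilson's theorem gives $(-1)^{m^*}m^*!=-1/m!$ in $\mathbb F_p$, and the lemma follows. ∎

Put $E^*:=\operatorname{div}(dT)-E$. This divisor also has degree $g-1$. Its ideal is $\mathfrak D\mathfrak a^{-1}$, where $\mathfrak D$ is the different, and its coefficients at infinity are $-2-\alpha_w$.

Divide the first coordinate of $\Lambda^{E^*}$ by $\langle\mathfrak d\rangle$. This does not change levels, and the dot product with $\Lambda^E$ becomes the trace pairing between $\mathfrak a\mathfrak D^{-1}$ and $\mathfrak a^{-1}$. The result is therefore the $A$-dual lattice $\Lambda^*$ of $\Lambda=\Lambda^E$. On it we have
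$$\lambda_1^*\cdots\lambda_n^*=T^{\delta}\mathfrak d^{-1}P_{E^*}.\tag{5.1}$$
The rows of $B^{-\mathrm t}$ form a reduced basis of $\Lambda^*$, with degrees $-\gamma_i$. We use the corresponding basis of $\Lambda^{E^*}$, which satisfies (3.2).

**Proposition 5.2.** *Let $t_1,\dots,t_r$ be indeterminates. Suppose that $0\le m_j\le p-1$ and $\sum m_j=k(p-1)$. If $k$ and $k^*:=r-k$ exceed $\max|\gamma_i|$, then*
$$\operatorname{top}_k\Big(\prod_jP_E(t_j)^{m_j}\Big)=W^n\prod_j\mathfrak d(t_j)^{m_j-(p-1)/2}\cdot\operatorname{top}_{k^*}\Big(\prod_jP_{E^*}(t_j)^{m_j^*}\Big),$$
*where*
$$W=\pm\prod_jm_j!\prod_{i<j}(t_j-t_i)^{m_i+m_j-(p-1)}$$
*and the sign depends only on $(m_1,\dots,m_r)$.*

**Proof.** We work in the fraction field of $\mathbb F_q[[t_1^{-1},\dots,t_r^{-1}]]$. Put $V:=\prod_{i<j}(t_j-t_i)$ and $V_j:=\prod_{i\ne j}(t_j-t_i)$.

For $0<l<r$, consider the matrices with rows $(t_j^a)_j$ for $0\le a<l$, and $(t_j^a/V_j)_j$ for $0\le a<r-l$. They are orthogonal, because $\sum_jt_j^a/V_j=0$ for $0\le a\le r-2$. Their minors are given by Vandermonde's formula, which shows that $\vartheta=\pm V$ for this pair.

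Take the direct sum of these pairs for $l=k-\gamma_1,\dots,k-\gamma_n$. For each $j$, multiply the $n$ columns belonging to $t_j$ by $B(t_j)$ in the first matrix and by $B(t_j)^{-\mathrm t}$ in the second. We obtain an orthogonal pair whose linear forms are $\lambda_w(t_j)$ on $\Lambda_k$ and $\lambda_w^*(t_j)/V_j$ on $\Lambda^*_{k^*}$. By (3.2),
$$\vartheta^{p-1}=V^{n(p-1)}\prod_jt_j^{-\delta(p-1)}\mathfrak d(t_j)^{(p-1)/2}.$$

Apply Lemma 5.1, giving each of the $n$ forms $\lambda_w(t_j)$ the exponent $m_j$. Then substitute (3.1) and (5.1). The powers of $t_j$ cancel, and $\mathfrak d(t_j)$ occurs with exponent $(p-1)/2-m_j^*=m_j-(p-1)/2$. What remains is the $n$-th power of
$$(-1)^kV^{p-1}\prod_jm_j!\,V_j^{-m_j^*},$$
which has the form stated for $W$. ∎

**Proof.** (of Theorem 1.2) The $p$-adic digits of $N^*$ and of the $q-1-c_i$ are the complements of those of $N$ and of the $c_i$. Hence $N^*$ is balanced of height $k^*$ for $\bar\chi$. Fix representatives $E$ of the finitely many classes of degree $g-1$, and assume that $k$ and $k^*$ exceed all the $|\gamma_i|$.

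Fix a class $h$, and write $b,m$ for $b^{(h)},m^{(h)}$. Let $b^*$ and $m^*$ be their complements, with $m_j^*=0$ for $j\ge J$. Proposition 5.2 is an identity of rational functions. We may specialize its variables to $\xi_1,\dots,\xi_d,\theta_0,\dots,\theta_{J-1}$, since these are distinct and are not roots of $\mathfrak d$. This gives
$$\Phi_E(b,m)=\Big(\frac{W\,M_{b^*}(m^*)}{M_b(m)}\Big)^n\prod_i\mathfrak d(\xi_i)^{b_i-\frac{p-1}2}\prod_{j<J}\langle\mathfrak d\rangle^{q^j\left(m_j-\frac{p-1}2\right)}\,\Phi_{E^*}(b^*,m^*).\tag{5.2}$$
From the shape of $W$ we have
$$\frac{W\,M_{b^*}(m^*)}{M_b(m)}=c\,T^a\,U_h\prod_{i<i'}(\xi_{i'}-\xi_i)^{b_i+b_{i'}-(p-1)},$$
where
$$U_h:=\prod_{i<j<J}(1-\theta_i/\theta_j)^{m_i+m_j-(p-1)}\prod_{i=1}^d\prod_{j<J}(1-\xi_i/\theta_j)^{b_i+m_j-(p-1)}.$$
Here $c\in\mathbb F_p^*$ and $a\in\mathbb Z$ depend only on $b$, $m$ and $J$.

We claim that $a=0$ and that $c$ depends only on $b$. To see this we may take $F=K$ and let the $\xi_i$ be indeterminates. By (4.1) in the case of no prescribed digits, $\Phi(b,m)$ is then congruent modulo $\pi$ to
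$$\operatorname{top}\Big(x_l^{\,r}\prod_i(x_1+x_2\xi_i+\dots+x_l\xi_i^{l-1})^{b_i}\Big),\qquad |b|=l(p-1)-r,\quad 0\le r<p-1.$$
This polynomial in the $\xi_i$ does not depend on $m$. It is nonzero, because the coefficient of its lexicographically largest possible monomial is a product of binomial coefficients with entries less than $p$. The same holds for $\Phi(b^*,m^*)$. Comparing valuations and residues in (5.2) proves the claim. If $d=0$, both residues are $1$, and so $c=1$.

Return to general $F$. Raise (5.2) to the power $p^h$, multiply over $h$, and sum over $E$. The divisor $E^*$ also runs over the classes of degree $g-1$. We have $\prod_hU_h^{p^h}=U$, and the exponents of $\langle\mathfrak d\rangle$ add up to $N-(q^J-1)/2$. The remaining factors form a nonzero constant $\varepsilon$ that depends only on $F$ and $\chi$, and equals $1$ if $d=0$. The theorem now follows from Lemma 3.2. ∎

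## 6. The function $Z$ is a product of zeros

In this section and the next, $F=K$. Put $y=-s$, and let $C_k$ be the coefficient of $x^{-k}$ in $L(\chi;x,s)$. The following lemma uses the expansion of Carlitz [Car] on which [D-V] and [She] are based.

**Lemma 6.1.** *Let $N>0$ be a balanced initial segment of $y$ of height $k$, with largest term $p^J$. Then*
$$C_k=\binom yN\pi^{kN}M(N)\big(Z(\chi,-N)+\eta\big),\qquad v(\eta)\ge p^J/3.$$

**Proof.** Write a monic polynomial of degree $k$ as $a=T^k+\sum_{i=1}^kx_iT^{i-1}$. Then $\langle a\rangle^y$ is the product, over the terms $p^j$ of $\sigma(y)$, of the factors $1+\sum_ix_i^{p^j}\pi^{(k+1-i)p^j}$. Also $\chi(a)$ is a product of factors $a(\xi)^{p^h}$, of which $\mu_h$ belong to class $h$.

Expand the product, so that each factor picks either its constant term or one of the indices $1,\dots,k$. Let $R_i$ be the sum of the terms of $\sigma(y)$ that pick an index at most $i$. The resulting term has valuation at least $R_1+\dots+R_k$. In comparison, $\pi^{kN}M(N)$ has valuation $N_1+\dots+N_k$.

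A term survives summation over $x\in\mathbb F_q^k$ only if the factors picking each index form a multiset as in Lemma 3.1(b). In particular there are at least $ke(p-1)$ picks. The same applies to the exponent $N$ in place of $y$, and there it means that every factor picks an index. Hence the terms with $R_k=N$ sum to $\binom yN\pi^{kN}S_k(N)$. It remains to show that every other surviving term has $\sum(R_i-N_i)\ge p^J/3$.

Suppose first that each index is picked exactly $e(p-1)$ times. Then it is picked $p-1$ times from each class, so $R_i\ge N_i$ for all $i$. In each class $R_k$ has at least as many terms as $N$. As $R_k\ne N$, it contains a term $p^j\ge p^J$ beyond those of $N$. This term is either additional or takes the place of a smaller one. Thus $R_k-N\ge p^J/2$.

Otherwise $R_k$ has at least $p-1$ more terms than $N$, and so $R_k\ge N+(p-1)p^J$. If $e=1$, we still have $R_i\ge N_i$ for all $i$. If $e\ge2$, we use $N_{i-1}\le N_i/q$ to get
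$$N_1+\dots+N_{k-1}\le\frac N{q-1}<\frac{p^{J+1}}{p^2-1}\le\frac23p^J.$$
In both cases the bound follows. ∎

**Proof.** (of Theorem 1.3) Suppose that $y$ has balanced initial segments of every large height. This is automatic if $q=p$ and $y$ is not a nonnegative integer. The numbers $N_i$ depend only on $y$ and $\chi$, and the segment of height $k$ is $N_k$.

By Lemma 6.1 and continuity, $C_k$ divided by a monomial of valuation $N_1+\dots+N_k$ tends to $Z(\chi,s)\ne0$. Hence $v(C_k)-v(C_{k-1})=N_k$ for large $k$. These numbers increase strictly to infinity. So all but finitely many sides of the Newton polygon have horizontal length one, which gives the first assertion.

Number the zeros $x_1,x_2,\dots$ by increasing valuation. For large $k$ we have $C_k=(-1)^kx_1\cdots x_k(1+\eta_k)$, where $v(\eta_k)\ge N_{k+1}-N_k\to\infty$. Therefore $\prod_{i\le k}\langle x_i\rangle$ tends to $\langle Z(\chi,s)\rangle$.

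It remains to treat the case where $q=p$ and $y$ is a nonnegative integer. Write $\mu_0+\ell_0(y)=l(p-1)-r$ with $0\le r<p-1$. Let $Q$ be the form of degree $l(p-1)-r$ that gives $\chi(a)a^y$ for $a=\sum_{i\le l}x_iT^{i-1}$. By (4.1), $Z(\chi,-y)$ is $\operatorname{top}(x_l^{\,r}Q)$ divided by a monomial. By Lemma 3.1(c), this top coefficient is $\pm S_l(y)$ if $r=0$ and $\pm S_{l-1}(y)$ if $r>0$. In either case all later power sums vanish. This gives the product formula. The first assertion is vacuous, since there are only finitely many zeros. ∎

## 7. The nonvanishing of $Z$

We prove Theorem 1.4. If $p=2$, then (4.1) shows that each $\Phi(b,m)$ is congruent modulo $\pi$ to the Vandermonde determinant of those $\xi_i$ with $b_i=1$. So $Z(\chi,s)$ is a unit. From now on $p$ is odd.

Fix a class $h$. Let $b=b^{(h)}$, and let $m=(m_j)$ be the infinite sequence of digits of $-s$ in that class. Let $m[k]$ be obtained by stopping the list of Section 3 after $k(p-1)$ entries. By Proposition 4.1 the limit $\Phi:=\lim_k\Phi(b,m[k])$ exists. By Lemma 3.2 it suffices to show that $\Phi\ne0$. We will show that $\Phi=0$ forces the existence of an entire function of slow growth, and that no such function exists.

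Put $\kappa:=\mathbb F_q(\xi_1,\dots,\xi_d)$, $\varphi(t):=\prod(t-\xi_i)^{b_i}$ and
$$f_J(t):=\varphi(t)\prod_{j\ge J}(1-t/\theta_j)^{m_j}.$$
For a nonzero entire function $G=\sum G_it^i$ and $\rho>0$, set $\|G\|_\rho:=\max_i(i\rho-v(G_i))$. The right derivative $z_G(\rho)$ of this function of $\rho$ is the number of zeros of $G$ with $v(t)\ge-\rho$.

Let $\mathcal G_J$ be the space of entire functions $G$ over $\kappa((\pi))$ that involve only exponents prime to $p$ and whose derivative $G'$ is divisible by $f_J$. For nonzero $G\in\mathcal G_J$ put
$$c_G(\rho):=z_G(\rho)-\lfloor z_G(\rho)/p\rfloor-z_{f_J}(\rho).$$
Note that $z-\lfloor z/p\rfloor$ counts the integers in $[1,z]$ that are prime to $p$.

**Lemma 7.1.** *The function $c_G$ is nondecreasing.*

**Proof.** The function $z_{f_J}$ jumps only at the points $\rho=q^j$ with $j\ge J$, where it jumps by $m_j$. Rescale $G(\theta_ju)$ to have Gauss norm one and reduce it modulo $\pi$. We obtain a polynomial whose smallest and largest exponents are the left and right limits of $z_G$ at $q^j$. Its exponents are prime to $p$, and its derivative is divisible by $(u-1)^{m_j}$.

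If two of the exponents are congruent modulo $p$, then $z_G-\lfloor z_G/p\rfloor$ jumps by at least $p-1$. If not, a Vandermonde determinant shows that there are more than $m_j$ exponents. In both cases the jump is at least $m_j$. ∎

For $r\in\mathbb Z$, let $V_J(r)$ consist of $0$ and those $G\in\mathcal G_J$ with $c_G\le r$. By Lemma 7.1 it is enough to test this for large $\rho$.

The set $V_J(r)$ is a vector space. Indeed, for $\rho\ge\rho_0$ with $\rho_0$ large, let $\beta(\rho)$ be the $(z_{f_J}(\rho)+r+1)$-st positive integer prime to $p$. If $G\in V_J(r)$, then $z_G\le\beta-1$. Otherwise $z_G\ge\beta$ for all large $\rho$. So membership is equivalent to $\|G\|_\rho-\int_{\rho_0}^\rho\beta\to-\infty$, which is a linear condition.

Put $a_J(r):=\dim V_J(r)$. This dimension may be computed over any subfield $\kappa((\pi^{p^i}))$ that contains the coefficients of $f_J$. To see this, decompose $G$ along the basis $1,\pi,\dots,\pi^{p^i-1}$.

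**Lemma 7.2.** *For every $J$ we have $a_J(r)=0$ if $r\le-|b|$, and $a_J(r)\le\max\{r,(p-1)d\}$ for all $r$.*

**Proof.** Reduce the elements of $V_J(r)$ of Gauss norm one modulo $\pi$, and use $c_G(\rho)\le r$ for small $\rho$. The reductions are polynomials that involve only the first $|b|+r$ exponents prime to $p$, and their derivatives are divisible by $\varphi$. So $a_J(r)$ is at most the dimension of this space of polynomials.

That dimension is $0$ for $r\le-|b|$ and is nondecreasing in $r$. If $|b|+r\ge(p-1)d$, then every derivative of a polynomial of degree less than $pd$ is available. Such a polynomial can be prescribed freely modulo $\prod(t-\xi_i)^p$. So divisibility by $\varphi$ imposes $|b|$ independent conditions, and the dimension is $r$. ∎

**Lemma 7.3.** *We have*
$$a_J(r)=\max\{a_{J+1}(r+m_J)-m_J,\ a_{J+1}(r-m_J^*)\}.$$

**Proof.** Put $\theta=\theta_J$ and $\mathcal K=\kappa((1/\theta))$. The coefficients of $f_{J+1}$ lie in $\mathcal K^p$. Let $\mathcal V$ be the space $V_{J+1}(r+m_J)$ formed over $\mathcal K^p$. Then the space $V_J(r)$ formed over $\mathcal K$ consists of those $G\in\mathcal V\otimes\mathcal K$ for which $(t-\theta)^{m_J}$ divides $G'$.

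Consider the $\mathcal K^p$-linear map $\mathcal V\to\mathcal K$ given by $G\mapsto G'(\theta)$. A function $G$ is in its kernel if and only if $t^p-\theta^p$ divides $G'$, or equivalently divides $G$. Division by $t^p-\theta^p$ lowers $c_G(\rho)$ by $p-1$ for large $\rho$. So the kernel has dimension $a_{J+1}(r-m_J^*)$, and all its elements lie in $V_J(r)$.

Choose $G_1,\dots,G_l\in\mathcal V$ whose images $u_1,\dots,u_l$ form a basis of the image of this map. The derivation $\partial=d/d\theta$ of $\mathcal K$ kills the coefficients of $G_i$. Hence the $a$-th derivative of $G_i'$ at $\theta$ is $\partial^au_i$.

The $u_i$ are linearly independent over $\mathcal K^p$, which is the field of constants of $\partial$. Their Wronskian is therefore nonzero. So the $m_J$ conditions defining $V_J(r)$ have rank $\min\{l,m_J\}$ on the span of the $G_i$. Since $l=a_{J+1}(r+m_J)-a_{J+1}(r-m_J^*)$, the lemma follows. ∎

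**Lemma 7.4.** *If infinitely many $m_j$ differ from $0$ and $p-1$, then $V_0(0)=0$.*

**Proof.** Applying Lemma 7.3 $J$ times gives
$$a_0(0)=\max_I\big(a_J(u-u')-u\big),\qquad u=\sum_{j\in I}m_j,\quad u'=\sum_{j\notin I}m_j^*,$$
where $I$ runs over the subsets of $\{0,\dots,J-1\}$ and complements are taken in this set.

If $u\ge(p-1)d$, the term is at most $0$ by Lemma 7.2. Each digit other than $0$ and $p-1$ adds at least one to $u+u'$. So if $J$ is large and $u<(p-1)d$, then $u-u'\le-|b|$, and the term is again at most $0$. ∎

The next lemma completes the proof of Theorem 1.4. As in [KMU], we pass to a matrix by means of Anderson's trace formula [And]. We need the following case of it. For a polynomial $f=\sum f_{(i)}t^i$ of degree $k(p-1)$ over a field of characteristic $p$,
$$\sum_{a\in\mathbb F_p[t]\text{ monic}}u^{\deg a}\prod_{a(\alpha)=0}f(\alpha)=\det\big(I-u\,(f_{(pi-j)})_{1\le i,j\le k}\big).\tag{7.1}$$

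**Lemma 7.5.** *If infinitely many $m_j$ are nonzero and $\Phi=0$, then $V_0(0)\ne0$.*

**Proof.** Put $f=f_0$, and let $f^{[k]}$ be the polynomial obtained by using $m[k]$ in place of $m$. Set $\omega_i=0$ for $i\le|b|$, and $\omega_i=q^j$ if the $i$-th entry of the list is $j$. The sequence $\omega_i$ is nondecreasing and satisfies $\omega_{i+p-1}\ge q\omega_i$. Put $H(i):=\sum_{i'\le i}\omega_{i'}$.

We have $v(f_{(i)})\ge H(i)$, with equality for $i\ge|b|$. The same holds for $f^{[k]}$, with equality for $|b|\le i\le k(p-1)$. Comparing coefficients of $u^k$ in (7.1), and using Lemma 3.1(c) over $\mathbb F_p$, we get
$$v\Big(\det\big(f^{[k]}_{(pi-j)}\big)_{i,j\le k}\Big)=v\big(\Phi(b,m[k])\big)+\sum_{i=1}^kH\big(i(p-1)\big).\tag{7.2}$$

Let $\rho_j$ be the integer part of the average of $\omega_{j(p-1)}$ and $\omega_{(j+1)(p-1)+1}$. Its distances from both of these numbers tend to infinity. Put $w_j:=\rho_1+\dots+\rho_{j-1}$ and define
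$$Y_{ij}:=\pi^{w_j-w_i}f_{(pi-j)}\big/f_{(pi-i)}\qquad(i,j\ge1),$$
omitting the denominator when $i(p-1)<|b|$. The convexity of $H$ gives
$$v(Y_{ij})\ge\sum_{l=i}^{j-1}\big(\rho_l-\omega_{i(p-1)}\big)\quad(j>i),\qquad v(Y_{ij})\ge\sum_{l=j}^{i-1}\big(\omega_{i(p-1)+1}-\rho_l\big)\quad(j<i).$$
Hence $Y$ is integral, and the entries of $Y-I$ tend to $0$ as $\max\{i,j\}\to\infty$.

The $k\times k$ matrices formed in the same way from $f^{[k]}$ satisfy the same bounds and converge to $Y$ entry by entry. Their determinants therefore converge to the Fredholm determinant $\det Y$. By (7.2), $v(\det Y)=v(\Phi)$.

Suppose that $\Phi=0$. By Fredholm theory [Ser], $Y$ annihilates a nonzero sequence $(y_j)$ tending to $0$. Put $\psi:=\sum_{j\ge1}\pi^{w_j}y_jt^j$. This function is entire, and $f\psi$ has no exponent divisible by $p$. So $f\psi=tG'$ for a nonzero $G\in\mathcal G_0$, and $z_G=z_f+z_\psi$. Since $y_j\to0$, we have
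$$\|\psi\|_\rho-\max_j(j\rho-w_j)\to-\infty\qquad(\rho\to\infty).\tag{7.3}$$

If $G$ were not in $V_0(0)$, then for all large $\rho$ we would have $z_\psi>\lfloor z_G/p\rfloor$, and so $(p-1)z_\psi>z_f$. For $\rho_{j-1}<\rho<\rho_j$ we have $z_f(\rho)\ge(j-1)(p-1)$, and hence $z_\psi(\rho)\ge j$. But on this interval the maximum in (7.3) has slope $j$. The difference in (7.3) would then be nondecreasing for large $\rho$, which is a contradiction. Thus $G\in V_0(0)$. ∎
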